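\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Yr}{Y^{\mathrm{r}}}
\newcommand{\Mr}{M^{\mathrm{r}}}
\DeclareMathOperator{\Tor}{Tor}

\title[Real forms of De Concini--Procesi models]
{Cohomology of the real forms of De~Concini--Procesi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
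\begin{abstract}
We compute the cohomology of the real locus of a De~Concini--Procesi model for an arbitrary real structure on its building set. This removes from a theorem of Rains the hypothesis that every subspace is real. For the moduli space of stable genus-zero curves with $k\geq1$ real marked points and any number of conjugate pairs, we obtain a presentation of the rational cohomology ring and a formula for the Betti numbers, and we show that all integral torsion is killed by $2$. We also prove that every real form of the moduli space has a Koszul cohomology ring. As a by-product we get a short proof of Dotsenko's theorem on the complex moduli space.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite-dimensional complex vector space $V$ with a complex conjugation. Let $\cG$ be a building set in $V^*$, in the sense of \cite{dp}, which contains $V^*$ and is stable under conjugation. The projective wonderful model $\Yb_\cG$ is then a smooth variety over $\R$, and its real locus $\Yb_\cG(\R)$ is a compact manifold.

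Call $A\in\cG$ \emph{real} if $A=\bar A$. When all members of $\cG$ are real, Rains \cite{rains} expressed the cohomology of $\Yb_\cG(\R)$ in terms of poset homology. His theorem generalizes the additive part of the work of Etingof, Henriques, Kamnitzer and Rains \cite{ehkr} on stable genus-zero curves with real marked points. It was applied to Coxeter arrangements in \cite{hr}, and to the Coxeter toric variety $\cT_n$ by Henderson \cite{henderson}. For a recent motivic treatment of wonderful models, see \cite{lp}.

Here we allow conjugation to permute $\cG$ in any way. Call $A\in\cG$ \emph{paired} if $A+\bar A\notin\cG$. An \emph{admissible pair} $(S,d)$ consists of a conjugation-stable nested set $S$ of paired members, possibly empty, and integers $d(A)=d(\bar A)$ for $A\in S$ such that
\begin{equation}\label{admeqn}
1\leq d(A)<\dim A-\dim\sum_{A'\in S,\,A'\subsetneq A}A'.
\end{equation}
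Put $|d|=\sum_{A\in S}d(A)$ and $X_S=\sum_{A\in S}A$. We will see that
\[
\cG_S=\{(C+X_S)/X_S\,|\,C\in\cG\text{ real}\}
\]
is a building set in $V^*/X_S$. All its members are real.

\begin{thm}\label{mainthm}
For any commutative ring $\Bbbk$, there is an isomorphism
\[
H^i(\Yb_\cG(\R),\Bbbk)\cong\bigoplus_{(S,d)\textup{ admissible}}H^{i-|d|}(\Yb_{\cG_S}(\R),\Bbbk).
\]
\end{thm}

Rains' theorem, recalled in Section 3, applies to every summand. Let $\Pi^{(2)}_\cH$ denote the poset of direct sums of even-dimensional members of a building set $\cH$. Write $H_m(0,Z)$ for the reduced rational homology of the open interval $(0,Z)$ in degree $m-2$, with $H_*(0,0)=\Q$ in degree $0$.

\begin{cor}\label{posetcor}
We have
\[
H^i(\Yb_\cG(\R),\Q)\cong\bigoplus_{(S,d)\textup{ admissible}}\ \bigoplus_{Z\in\Pi^{(2)}_{\cG_S}}H_{\dim Z+|d|-i}(0,Z).
\]
\end{cor}

Our main application is to the moduli space $\Mb_N$ of stable genus-zero curves marked by a finite set $N$, where $|N|\geq3$. An involution $j\mapsto\bar j$ of $N$ defines a real structure on $\Mb_N$. For $|N|\geq5$ every real form arises in this way, since the automorphisms of $\Mb_N$ are the permutations of $N$ \cite{bm}. Let $M_N$ be the real locus, $R\subseteq N$ the set of fixed points, and $P=N\setminus R$. Put $k=|R|$ and $2\ell=|P|$.

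The ring $H^*(M_N,\Q)$ was determined for $\ell=0$ in \cite{ehkr}, and for $k=0$ by Chen, Georgieva and Zinger \cite{cgz}. In the mixed case Ceyhan \cite{ceyhan} constructed a complex of strata which computes the homology, but we know of no earlier formula for the ring or the Betti numbers. The next theorem covers all the remaining real forms. Call $I\subset P$ \emph{imaginary} if $|I|\geq2$ and $I\cap\bar I=\emptyset$.

\begin{thm}\label{ringthm}
Suppose that $k\geq1$. Choose $\infty\in R$ and put $R'=R\setminus\{\infty\}$. As a graded-commutative algebra, $H^*(M_N,\Q)$ has generators $\omega_{abc}$ and $\eta_{ap}$ of degree $1$ \textup{(}$a,b,c\in R'$ distinct, $p\in P$\textup{)} and $\delta_I$ of degree $2$ \textup{(}$I$ imaginary\textup{)}, with the following defining relations.
\begin{enumerate}
\item $\omega_{abc}$ is antisymmetric in its indices, $\eta_{a\bar p}=-\eta_{ap}$, and $\delta_{\bar I}=-\delta_I$.
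\item For distinct $a,b,c,d,e\in R'$, we have $\omega_{abc}\omega_{abd}=0$ and
\[
\omega_{abc}\omega_{cde}+\omega_{bcd}\omega_{dea}+\omega_{cde}\omega_{eab}+\omega_{dea}\omega_{abc}+\omega_{eab}\omega_{bcd}=0.
\]
\item $\eta_{ap}\eta_{bp}=0$.
\item $\delta_I\delta_J=0$ unless $I$ and $J$ are disjoint or one contains the other.
\item $\sum_{I\supseteq\{p,q\}}\delta_I=0$ whenever $\{p,q\}$ is imaginary.
\item $\delta_I(\eta_{ap}-\eta_{aq})=0$ whenever $p,q\in I$.
\end{enumerate}
\end{thm}

Let $P_{k,\ell}(t)$ be the Poincar\'e polynomial of $M_N$. By \cite{ehkr},
\[
P_{k,0}(t)=\prod_{0\leq i<(k-3)/2}(1+(k-3-2i)^2t).
\]
We take this empty product as the definition of $P_{k,0}$ for $k=1,2$.

\begin{cor}\label{betticor}
Suppose that $k\geq1$. All torsion in $H^*(M_N,\Z)$ is killed by $2$, and
\[
\sum_{\ell\geq0}P_{k,\ell}(t)\frac{y^\ell}{\ell!}=P_{k,0}(t)\exp\bigl((1+(k-1)t)F\bigr),
\]
where $F\in y\,\Q[t][\![y]\!]$ is determined by
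\[
F=y+\sum_{j\geq3}2^{j-1}(t^2+t^4+\cdots+t^{2j-4})\frac{F^j}{j!}.
\]
\end{cor}

Recall that an algebra $A$, graded by weight with $A_0=\Q$, is \emph{Koszul} if $\Tor^A_i(\Q,\Q)$ is concentrated in weight $i$ for every $i$. Manin asked whether the cohomology of $\Mb_N(\C)$ is Koszul, and Dotsenko \cite{dotsenko} proved that it is. The corresponding conjecture of \cite{ehkr} for $\ell=0$ was proved by Khoroshkin and Willwacher \cite{kw}. The same property holds for every real form.

\begin{thm}\label{koszulthm}
For all $k$ and $\ell$, the algebra $H^*(M_N,\Q)$ is Koszul. If $k\geq1$, the generators in Theorem \ref{ringthm} have weight $1$. If $k=0$, the group $H^j$ has weight $\lceil j/2\rceil$.
\end{thm}

For $k\geq4$ the proof starts from the theorem of \cite{kw}. For $k\leq3$ it uses no earlier Koszulity result, and the case $k=1$ implies Dotsenko's theorem.

We prove Theorem \ref{mainthm} in Sections 2 and 3, by projecting to the model built from the real members of $\cG$. In Section 4 we describe the effect of adding a conjugate pair of marked points. Theorems \ref{ringthm} and \ref{koszulthm} are proved in Sections 5 and 6.

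\section{The real locus of a De~Concini--Procesi model}
The building set condition says that any sum $X$ of members of $\cG$ is the direct sum of the maximal members contained in $X$. These are the \emph{components} of $X$. A subset of $\cG$ is \emph{nested} if pairwise incomparable members of it are always the components of their sum. In particular, those members of a nested set which contain a given nonzero subspace form a chain.

By definition, $\Yb_\cG$ is the closure in $\prod_{A\in\cG}\Pp(A^*)$ of the set of families $(v|_A)_{A\in\cG}$, where $v\in V$ is nonzero on every $A$. We write a point of the product as $y=(y_A)$, with $y_A$ a nonzero linear form on $A$ taken up to scalars. Call $y$ \emph{compatible} if, whenever $A\subseteq C$, the restriction $y_C|_A$ is either $0$ or $y_A$.

Given $y_C$, consider the sum of the members of $\cG$ inside $C$ on which $y_C$ vanishes. Its components will be called the \emph{children} of $C$. The following description of points is essentially in \cite{dp}; for $\cT_n$, compare \cite[Section 2]{henderson}.

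\begin{prop}\label{pointprop}
The points of $\Yb_\cG$ are the compatible families. Each is obtained exactly once as follows. Choose $y_{V^*}$ arbitrarily. Whenever $y_C$ has been chosen, choose $y_{C'}$ arbitrarily for every child $C'$ of $C$. The members met in this way form a nested set $\cN(y)$. For any $A\in\cG$, put $y_A=y_C|_A$, where $C$ is the smallest member of $\cN(y)$ containing $A$.
\end{prop}
\begin{proof}
The children of $C$ are the components of their sum, so $\cN(y)$ is nested by induction. The form $y_C|_A$ in the last step is nonzero, since otherwise $A$ would lie in a child of $C$. Thus every compatible family arises exactly once. Compatibility is a closed condition, so all points of $\Yb_\cG$ are compatible.

Conversely, let $y$ be produced by the procedure. By nestedness, each $y_C$ with $C\in\cN(y)$ extends to some $v_C\in V$ which vanishes on all members of $\cN(y)$ incomparable with $C$. Put $v(t)=\sum_Ct^{e(C)}v_C$, where $e(C)$ counts the members of $\cN(y)$ containing $C$. For every $A\in\cG$, the lowest nonzero term of $v(t)|_A$ is $y_A$. Letting $t\to0$ shows that $y\in\Yb_\cG$.
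\end{proof}

The real points are those with $y_{\bar A}=\overline{y_A}$ for all $A$. Let $\cG_\R$ be the set of real members of $\cG$. It is a building set, because each component of a sum of real members is the sum of the summands it contains. Put
\[
Y=\Yb_\cG(\R),\qquad \Yr=\Yb_{\cG_\R}(\R),
\]
and let $\pi:Y\to\Yr$ be the projection. For $A\in\cG$, let $\cG_{\leq A}$ be the building set of members contained in $A$. If $A$ is paired, then $A$ and $\bar A$ are the components of $A\oplus\bar A$. In that case every member of $\cG_{\leq A}$ is paired, and we define
\[
\Yr_A=\{b\in\Yr\,|\,b_C|_A=0\text{ for all real }C\in\cG\text{ containing }A\}.
\]
This is a closed subset of $\Yr$, and $\Yr_A=\Yr_{\bar A}$.

\begin{prop}\label{fibreprop}
For each $b\in\Yr$ there are paired members $A_1,\bar A_1,\dots,A_r,\bar A_r$, which are the components of their sum, with the following properties.
\begin{enumerate}
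\item Projection is a homeomorphism $\pi^{-1}(b)\to\prod_{i=1}^r\Yb_{\cG_{\leq A_i}}(\C)$.
\item If $A\in\cG$ lies in no $A_i$ or $\bar A_i$, then $y_A$ is constant on $\pi^{-1}(b)$.
\item A paired member $A$ lies in some $A_i$ or $\bar A_i$ if and only if $b\in\Yr_A$.
\end{enumerate}
\end{prop}
\begin{proof}
Run the procedure of Proposition \ref{pointprop} with $y_C=b_C$ for real $C$, stopping at non-real children. The children of a real member are permuted by conjugation, so the non-real ones are paired and occur in conjugate pairs. Let $A_1,\bar A_1,\dots,A_r,\bar A_r$ be all the non-real children encountered. They are pairwise incomparable members of a nested set, and they contain no real member.

Completing the procedure to a real point amounts to choosing a point of each $\Yb_{\cG_{\leq A_i}}(\C)$ and using its conjugate for $\bar A_i$. Every completion lies over $b$, because $b$ is compatible. This proves (1) and (2).

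For (3), fix $y$ over $b$. Suppose that $b\in\Yr_A$, and let $C$ be the smallest real member of $\cN(y)$ containing $A$. Then $A$ lies in a child of $C$, and this child is not real. Conversely, suppose that $A\subseteq A_i$ and that $C\supset A$ is real. The smallest member $C'$ of $\cN(y)$ containing $C$ is real, and so it properly contains $A_i$. Hence $b_{C'}$ vanishes on $A$, and so does $b_C=b_{C'}|_C$.
\end{proof}

\begin{prop}\label{stratumprop}
Let $S$ be a conjugation-stable nested set of paired members. Then $\cG_S$ is a building set, and $\Yr_S=\bigcap_{A\in S}\Yr_A$ is homeomorphic to $\Yb_{\cG_S}(\R)$.
\end{prop}
\begin{proof}
Put $X=X_S$. Its components are the maximal members of $S$, and none is real. If $Z$ is a sum of real members, each component of $Z+X$ is either real or a component of $X$. Hence $(Z+X)/X$ is the direct sum of the images of the real components. The image of any real member inside $Z+X$ lies in one of these summands. So $\cG_S$ is a building set.

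For real $C$, let $C'$ be the unique real component of $C+X$. It depends only on $C+X$. It is the sum of $C$ and of some components of $X$, and those components span $C'\cap X$. For $b\in\Yr_S$, the form $b_{C'}$ therefore descends to $C'/(C'\cap X)=(C+X)/X$. These forms make up a real compatible family for $\cG_S$.

Conversely, a real compatible family for $\cG_S$ pulls back along the surjections $C\to(C+X)/X$ to a point of $\Yr_S$. The two constructions are continuous. They are mutually inverse because, for $b\in\Yr_S$, the restriction $b_{C'}|_C$ is nonzero and so equals $b_C$.
\end{proof}

\section{Classes with supports and the proof of Theorem \ref{mainthm}}
We use the following form of the Leray--Hirsch theorem twice.

\begin{lem}\label{lhlem}
Let $f:M\to B$ be a continuous semialgebraic map of compact semialgebraic sets. Suppose given finitely many closed semialgebraic sets $Z_j\subseteq B$ and classes
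\[
c_j\in H^{n_j}(M,M\setminus f^{-1}(Z_j);\Bbbk).
\]
Assume that for every $b\in B$, those $c_j$ with $b\in Z_j$ restrict to a basis of $H^*(f^{-1}(b),\Bbbk)$. Then multiplication by the $c_j$ is an isomorphism of $H^*(B,\Bbbk)$-modules
\[
\bigoplus_jH^{*-n_j}(Z_j,\Bbbk)\longrightarrow H^*(M,\Bbbk).
\]
\end{lem}
\begin{proof}
The class $c_j$ is the same thing as a morphism $\Bbbk_{Z_j}[-n_j]\to Rf_*\Bbbk$ in the derived category of sheaves on $B$. By proper base change, the sum of these morphisms is an isomorphism on every stalk. Now take global cohomology.
\end{proof}

We recall some facts about the complex variety $\Yb_\cG$. For $A\neq V^*$, let $D_A$ be the closure of the set of points $y$ with $\cN(y)=\{V^*,A\}$. The $D_A$ are smooth divisors with normal crossings, and a family of them meets exactly when its labels are nested \cite[Section 4]{dp}. Let $h_A$ be the pull-back of the hyperplane class of $\Pp(A^*)$. Put $x_A=[D_A]$ for $A\neq V^*$, and $x_{V^*}=-h_{V^*}$. Then, by \cite[Section 5]{dp},
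\begin{equation}\label{hxeqn}
h_A=-\sum_{C\in\cG,\,C\supseteq A}x_C.
\end{equation}
By the theorem of Yuzvinsky \cite{yuz} and Gaiffi \cite{gaiffi}, $H^*(\Yb_\cG(\C),\Z)$ has a basis consisting of the monomials $\prod_{A\in S}x_A^{d(A)}$, where $S$ is any nested set and $d$ satisfies \eqref{admeqn}.

Let $\delta_A\in H^2(Y,\Z)$ be the restriction of $x_A$. Conjugation is antiholomorphic and fixes $Y$ pointwise, so
\begin{equation}\label{conjeqn}
\delta_{\bar A}=-\delta_A.
\end{equation}
In particular $2\delta_A=0$ when $A$ is real. If $A$ is neither real nor paired, then $D_A\cap D_{\bar A}$ is empty. In that case $D_A$ has no real points, and $\delta_A=0$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
At a point of $D_A$ we have $y_C|_A=0$ for all $C\supsetneq A$. So for paired $A$, the class $\delta_A$ lifts to a class with supports in $\pi^{-1}(\Yr_A)$. Given an admissible pair $(S,d)$, put
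\[
\delta^{S,d}=\prod_A\delta_A^{d(A)},
\]
where $A$ runs over one member of each conjugate pair in $S$. By \eqref{conjeqn}, this choice only affects the sign. The class $\delta^{S,d}$ has degree $|d|$ and supports in $\pi^{-1}(\Yr_S)$.

Fix $b\in\Yr$, and use the notation of Proposition \ref{fibreprop}. Let $A\subseteq A_i$, and consider the members $C\supseteq A$. If $C\subseteq A_i$, then $h_C$ restricts on the fibre to the class of the same name on $\Yb_{\cG_{\leq A_i}}(\C)$. Otherwise $C$ lies in no $A_j$ or $\bar A_j$, so $h_C$ restricts to zero. Downward induction using \eqref{hxeqn} shows that $\delta_A$ restricts to the class $x_A$ of $\Yb_{\cG_{\leq A_i}}(\C)$.

By part (3) of Proposition \ref{fibreprop}, $b\in\Yr_S$ exactly when every member of $S$ lies in some $A_i$ or $\bar A_i$. The admissible pairs with this property correspond bijectively to the choices of one basis monomial for each $\Yb_{\cG_{\leq A_i}}(\C)$. By the K\"unneth formula, the corresponding $\delta^{S,d}$ restrict to a basis of the cohomology of the fibre. The theorem now follows from Lemma \ref{lhlem} and Proposition \ref{stratumprop}.
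\end{proof}

\begin{rmk}
The isomorphism is equivariant for any group of real automorphisms of $(V,\cG)$, provided that each summand is tensored with a line recording the sign of $\delta^{S,d}$.
\end{rmk}

Rains' theorem \cite[Theorem 3.7]{rains} concerns a building set $\cH$ all of whose members are real. It gives an isomorphism
\begin{equation}\label{rainseqn}
2H_i(\Yb_\cH(\R),\Z)\cong\bigoplus_{Z\in\Pi^{(2)}_\cH}H^{\dim Z-i}(0,Z;\Z),
\end{equation}
with the same degree convention for poset cohomology as in the introduction. Tensoring with $\Q$ and dualizing, we deduce Corollary \ref{posetcor}.

\begin{exam}
The Coxeter toric variety $\cT_n$ is the model for the building set of all nonzero coordinate subspaces of $(\C^n)^*$; see \cite{henderson}. Twist its real structure by a permutation with $k$ fixed points and $\ell$ cycles of length $2$. No member is paired, so only $S=\emptyset$ contributes. The relevant poset is the product of the poset of even subsets of a $k$-element set and the Boolean lattice of rank $\ell$. Using the homology of the first factor as given in \cite{henderson}, we find the Poincar\'e polynomial
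\[
(1+t)^\ell\sum_iA_{2i}\binom{k}{2i}t^i,
\]
where the $A_{2i}$ are the secant numbers. For $\ell=0$ this is Henderson's formula.
\end{exam}

\section{Adding a conjugate pair of marked points}
In this section $k$ may be zero, and the coefficients are in a ring $\Bbbk$ in which $2$ is invertible. Write $D_J\subset\Mb_N$ for the boundary divisor where a node separates $J$ from $N\setminus J$. For imaginary $I$, put $Z_I=D_I\cap M_N$, and let $\delta_I$ be the restriction of $[D_I]$ to $M_N$.

Call an imaginary set $I$ a \emph{half} if $I\cup\bar I=N$. Halves exist only when $k=0$. If $I$ is not a half, let $N/I$ be obtained from $N$ by collapsing each of $I$ and $\bar I$ to a point. A real curve in $D_I$ also lies in $D_{\bar I}$, and its $\bar I$-side is the conjugate of its $I$-side. Hence
\[
Z_I\cong
\begin{cases}
M_{N/I}\times\Mb_{I\sqcup\{*\}}(\C),&\text{if $I$ is not a half,}\\
\Mb_{I\sqcup\{*\}}(\C),&\text{if $I$ is a half.}
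\end{cases}
\]
In the first case $Z_I$ has codimension $2$. In the second it is a simply connected, hence two-sided, hypersurface, and we let $\epsilon_I\in H^1(M_N)$ be its dual class for some coorientation. Distinct hypersurfaces of this kind are disjoint.

\begin{lem}\label{retractlem}
For every imaginary $I$, the submanifold $Z_I$ is a retract of $M_N$.
\end{lem}
\begin{proof}
Choose $q\in I$. Forgetting all points outside $I\cup\{\bar q\}$ gives a map to $\Mb_{I\sqcup\{*\}}(\C)$. If $I$ is not a half, forgetting all points of $I\cup\bar I$ other than $q$ and $\bar q$ gives a map to $M_{N/I}$. On $Z_I$ these maps are the projections to the factors.
\end{proof}

Suppose that $k\geq1$, and let $a\in R'$ and $p\in P$. The space $M_{\{\infty,a,p,\bar p\}}$ is the unit circle, with coordinate $(z_p-z_a)/(z_{\bar p}-z_a)$. We define $\eta_{ap}\in H^1(M_N)$ to be the pull-back of its standard generator. Evidently $\eta_{a\bar p}=-\eta_{ap}$.

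Now let $N^+=N\sqcup\{p,\bar p\}$, where $p,\bar p$ is a new conjugate pair, and let $\varphi:M_{N^+}\to M_N$ be the forgetful map. For imaginary $I\subset N$, let $e_I\in H^2(M_{N^+})$ be the pull-back of $[D_{I\cup\{p\}}]$ from the universal curve $\Mb_{N\sqcup\{p\}}(\C)$. It has supports in $\varphi^{-1}(Z_I)$. If $k=0$, we also fix $s\in N$ and let $e$ be the pull-back of $[D_{\{s,p\}}]$ from the universal curve.

The next result is a real analogue of Keel's recursion \cite{keel}. For $k=0$, a recursion for the Betti numbers was obtained in \cite{cgz} by different means.

\begin{prop}\label{pairprop}
As a module over $H=H^*(M_N)$, the ring $H^*(M_{N^+})$ is the direct sum of the cyclic submodules generated by the following classes.
\begin{enumerate}
\item If $k\geq1$: the classes $1$, $\eta_{ap}$ for $a\in R'$, and $e_I$ for all imaginary $I\subset N$.
\item If $k=0$: the classes $1$ and $e$, the classes $e_I$ for imaginary $I\subset N$ which are not halves, and the classes $e_I$ and $\epsilon_{I\cup\{p\}}$ for halves $I$ containing $s$.
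\end{enumerate}
The classes $1$, $\eta_{ap}$ and $e$ generate free modules. Each class indexed by $I$ generates a module isomorphic to $H^*(Z_I)$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lhlem} to $\varphi$. The class $\epsilon_{I\cup\{p\}}$, like $e_I$, has supports in $\varphi^{-1}(Z_I)$. The $H$-module $H^*(Z_I)$ is cyclic by Lemma \ref{retractlem}. So it is enough to check the hypothesis on fibres.

A point of $M_N$ is a stable curve $C$ with an antiholomorphic involution $\iota$. Let $\Phi$ be the fibre of $\varphi$ over it, and let $\psi:\Phi\to C$ record the position of $p$. Let $\Sigma\subset C$ be the set of nodes and marked points fixed by $\iota$. Over $C\setminus\Sigma$ the map $\psi$ is a homeomorphism. Over $z\in\Sigma$, the points $p$ and $\bar p$ lie on a bubble with two further special points. Thus $\Gamma_z=\psi^{-1}(z)$ is the real locus of a form of $\Mb_{0,4}$, which is a circle.

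We have $H_*(\Phi,\bigcup_z\Gamma_z)=H_*(C,\Sigma)$ and $H_1(C)=0$. It follows that $\Phi$ is connected, that it has no homology above degree $2$, and that there is an exact sequence
\[
0\to H_2(\Phi)\to H_2(C)\xrightarrow{\ \partial\ }\bigoplus_{z\in\Sigma}H_1(\Gamma_z)\to H_1(\Phi)\to0.
\]

To compute $\partial$, choose two marked points separated by $z$, one of which is $z$ itself if $z$ is marked. Their cross-ratio with $p$ and $\bar p$ is continuous on $\Phi$ and embeds $\Gamma_z$. Suppose that $\iota$ preserves a branch of $C$ at $z$, with real local coordinate $w$. Along this branch the cross-ratio is asymptotic to $(w/\bar w)^{\pm1}$, and the two branches of a node give opposite exponents. So the component containing the branch contributes $\pm2[\Gamma_z]$, with opposite signs for the two branches of a node. If instead $\iota$ exchanges the branches at $z$, the cross-ratio has a limit along each branch, and the contribution is zero.

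Consider the action of $\iota$ on the dual tree of $C$. Either the components preserved by $\iota$ form a nonempty subtree, or $\iota$ reverses exactly one edge. In both cases, the components not preserved by $\iota$ correspond bijectively to the imaginary sets $I$ with $C\in Z_I$. The component $C_I$ is the one on the $I$-side of the node which cuts off $I$. The class $e_I$ has degree $-1$ on $C_I$, degree $1$ on the component across that node, and degree $0$ on the others. There are three cases.

First suppose that $k\geq1$. On the preserved components, $\partial$ is twice the signed incidence map of a tree which has a leg for each element of $R$. Match each preserved component with the edge or leg leading towards $\infty$. This shows that $H_2(\Phi)$ has basis $\{[C_I]\}$ and that $H_1(\Phi)$ has basis $\{[\Gamma_a]\,|\,a\in R'\}$. The $\eta_{ap}$ are dual to the $[\Gamma_a]$ up to sign. The matrix of the $e_I$ against the $[C_J]$ is triangular with respect to inclusion, with diagonal entries $-1$.

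Next suppose that $k=0$ and that some component is preserved. The tree now has no legs. So $H_1(\Phi)=0$, and $H_2(\Phi)$ has a basis consisting of the $[C_I]$ and the sum $[C]$ of all components. No $I$ that occurs is a half, by stability. We have $e([C])=1$ and $e_I([C])=0$, so the pairing matrix is again triangular and invertible.

Finally suppose that an edge is reversed. Then $k=0$, and $\Sigma$ consists of one node $z$, which separates a half $I_0\ni s$ from $\bar I_0$. Here $\partial=0$. The classes $[C]$ and $[C_I]$ for $I\neq\bar I_0$ form a basis of $H_2(\Phi)$, and they pair invertibly with $e$ and the corresponding $e_I$ as before. The circle $\Gamma_z$ generates $H_1(\Phi)$, and it meets $Z_{I_0\cup\{p\}}$ transversally in one point. Hence $\epsilon_{I_0\cup\{p\}}$ restricts to a generator of $H^1(\Phi)$.
\end{proof}

\begin{rmk}
When $(k,\ell)=(0,2)$, the space $M_N$ is a circle. Induction from this case shows that there is no odd torsion when $k=0$. The next two Poincar\'e polynomials are $(1+t)^3$ and $1+7t+20t^2+20t^3+7t^4+t^5$.
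\end{rmk}

\section{Poset homology and the proof of Theorem \ref{ringthm}}
Assume that $k\geq1$, and put $m=k-1$. Let $V=\C^{N\setminus\{\infty\}}/\C(1,\dots,1)$, with the conjugation $(z_j)\mapsto(\overline{z_{\bar j}})$. For $J\subseteq N\setminus\{\infty\}$ with $|J|\geq2$, let $A_J$ be the span of the forms $z_j-z_{j'}$ with $j,j'\in J$. These subspaces form a building set $\cG$, and $\Yb_\cG=\Mb_N$ with $D_{A_J}=D_J$; see \cite[Section 4.3]{dp}.

The member $A_J$ is real if $J=\bar J$, and paired if $J$ is imaginary. A family is nested if any two of its sets are disjoint or comparable. Write $\Mr_N$ for $\Yb_{\cG_\R}(\R)$. For an admissible pair $(S,d)$, we have $\Yb_{\cG_S}(\R)=\Mr_{N/S}$, where $N/S$ is obtained by collapsing each maximal set in $S$ to a point.

For $I\in S$, consider the partition of $I$ into the maximal members of $S$ properly contained in $I$, together with the remaining singletons. We call its blocks the \emph{parts} of $I$. If $I$ has $j$ parts, then \eqref{admeqn} reads $1\leq d(I)\leq j-2$.

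\begin{prop}\label{realprop}
The Poincar\'e polynomial of $\Mr_N$ is $P_{k,0}(t)(1+mt)^\ell$. All torsion in $H^*(\Mr_N,\Z)$ is killed by $2$.
\end{prop}
\begin{proof}
An element $Z$ of $\Pi^{(2)}_{\cG_\R}$ amounts to a partition of $R'$ into blocks of odd size, together with an assignment of some of the conjugate pairs to blocks. The interval $[0,Z]$ is a product over the blocks. Write $Q(a,j)$ for the factor coming from a block with $a$ real points and $j$ pairs. It has rank $(a-1)/2+j$, which is half the dimension of its top element.

The poset $Q(a,0)$ consists of the partitions of an $a$-element set into odd blocks. It is Cohen--Macaulay over $\Z$ \cite{chr}. Let $\mu_a$ be the rank of its homology, with $\mu_1=1$. We claim that the integral homology of $Q(a,j)$ is free of rank $a^j\mu_a$, and concentrated in the top degree.

This is clear for $Q(1,1)$. In the other cases with $j\geq1$, single out one pair $\{p,\bar p\}$. There are $a$ atoms in which this pair is assigned to a singleton; remove them from the proper part of $Q(a,j)$. On what remains, unassigning the pair is an order-preserving map which sends each element to one below it. Its image has a largest element, so what remains is contractible. The link of each removed atom is isomorphic to the proper part of $Q(a,j-1)$. Hence the proper part of $Q(a,j)$ is homotopy equivalent to a wedge of $a$ suspensions of that of $Q(a,j-1)$. The claim follows by induction.

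By the K\"unneth formula, the right-hand side of \eqref{rainseqn} is free. This gives the assertion about torsion. For a fixed partition of $R'$, each pair is either unassigned or assigned to some block $\beta$. It therefore multiplies the contribution to the Poincar\'e polynomial by $1+\sum_\beta|\beta|t=1+mt$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{betticor}]
The assertion about torsion follows from Theorem \ref{mainthm} with $\Bbbk=\Z$ and Proposition \ref{realprop}.

Modulo conjugation, an admissible pair gives a forest whose leaves are the $\ell$ conjugate pairs. A vertex with $j$ children contributes $t^2+\cdots+t^{2j-4}$ for the choice of $d$. It also contributes $2^{j-1}$, for the ways of dividing the two conjugate copies of each child between $I$ and $\bar I$. So $F$ is the exponential generating function for trees, including the one-leaf tree. If the forest has $r$ trees, then $\Mr_{N/S}$ has Poincar\'e polynomial $P_{k,0}(t)(1+mt)^r$. The exponential formula completes the proof.
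\end{proof}

\begin{exam}
We have
\[
P_{1,4}=1+24t^2+8t^4,\quad P_{2,3}=1+3t+7t^2+5t^3,\quad P_{4,1}=1+4t+3t^2.
\]
\end{exam}

From now on the coefficients are rational. Let $\omega_{abc}$ be the class pulled back from the circle $M_{\{a,b,c,\infty\}}$, oriented as in \cite{ehkr}. Let $\Lambda$ be the algebra on antisymmetric generators $\omega_{abc}$ with the relations (2) of Theorem \ref{ringthm}. By \cite[Proposition 2.3, Theorem 2.9]{ehkr}, $\Lambda=H^*(M_R)$ if $k\geq3$. If $k\leq3$, then $\Lambda=\Q$.

The classes $\omega_{abc}$ and $\eta_{ap}$ depend only on real coordinates $y_C$, so they come from $\Mr_N$. Call a product \emph{basic} if it consists of an element of a fixed basis of $\Lambda$ and, for each conjugate pair, either $1$ or some $\eta_{ap}$. Here $p$ is a fixed representative of the pair.

\begin{lem}\label{basiclem}
The basic products form a basis of $H^*(\Mr_N)$.
\end{lem}
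\begin{proof}
Their pull-backs to $M_N$ are linearly independent, by Proposition \ref{pairprop} and induction on $\ell$. The induction starts at $\ell=0$ if $k\geq3$, at the circle $(k,\ell)=(2,1)$ if $k=2$, and at the point $(k,\ell)=(1,1)$ if $k=1$. By Proposition \ref{realprop}, their number is the dimension of $H^*(\Mr_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ringthm}]
We first verify the relations. We have already seen (1) and (2). Relation (3) is pulled back from the case $(k,\ell)=(3,1)$, where the Poincar\'e polynomial is $1+2t$. Relation (4) holds because the divisors are disjoint. For (5), apply \eqref{hxeqn} to the one-dimensional member $A_{\{p,q\}}$. Its class $h_A$ is zero, and the terms which are not paired restrict to torsion classes. Relation (6) holds because $\delta_I$ is supported on $Z_I$, where the maps defining $\eta_{ap}$ and $\eta_{aq}$ coincide.

Let $E$ be the algebra with this presentation. For each admissible $(S,d)$, consider the elements $\delta^{S,d}\alpha$, where $\alpha$ is a basic product for $N/S$. We regard $\alpha$ as an element of $E$ by choosing a point in each collapsed set. By the proof of Theorem \ref{mainthm} and Lemma \ref{basiclem}, these elements map to a basis of $H^*(M_N)$. It remains to show that they span $E$.

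By (1) and (4), the sets occurring in a nonzero monomial in the $\delta_I$, together with their conjugates, form a nested family. We reduce the exponents by an argument adapted from \cite{fy}. For $K\subseteq P$, put $\xi_K=\sum_{J\supseteq K}\delta_J$, summed over imaginary $J$. Put $\delta_K=1$ if $K$ is a singleton. We claim that
\begin{equation}\label{twoeqn}
\delta_K\delta_{K'}\xi_{K\cup K'}=0
\end{equation}
whenever $K$ and $K'$ are disjoint and each is imaginary or a singleton. Choose $q\in K$ and $q'\in K'$. If $q'=\bar q$, the sum $\xi_{K\cup K'}$ is empty. Otherwise (4) shows that the left-hand side equals $\delta_K\delta_{K'}\xi_{\{q,q'\}}$, which vanishes by (5).

Let $I$ have parts $I_1,\dots,I_j$, and put $K_i=I_1\cup\dots\cup I_i$. For $2\leq i<j$ we have
\begin{equation}\label{stepeqn}
\delta_{I_{i+1}}\xi_{K_{i+1}}(\xi_{K_i}-\xi_{K_{i+1}})=0.
\end{equation}
Indeed, the last factor is the sum of those $\delta_J$ for which $J$ contains $K_i$ but not $I_{i+1}$. By (4), only those $J$ disjoint from $I_{i+1}$ matter. For such $J$, relation (4) also gives $\delta_J\xi_{K_{i+1}}=\delta_J\xi_{J\cup I_{i+1}}$, and then \eqref{twoeqn} applies.

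Equation \eqref{stepeqn} implies that
\[
\delta_{I_{i+1}}\xi_{K_{i+1}}^{\,i}=\delta_{I_{i+1}}\xi_{K_{i+1}}\xi_{K_i}^{\,i-1}.
\]
Starting from \eqref{twoeqn}, we obtain by induction
\[
\delta_{I_1}\cdots\delta_{I_j}\,\xi_I^{\,j-1}=0.
\]
So if $\delta_I$ occurs in a monomial with exponent at least $j-1$, we can rewrite the monomial in terms of others in which some factors $\delta_I$ are replaced by $\delta_J$ with $J\supsetneq I$. The degree is unchanged, and the total size of the indexing sets increases. The process therefore ends with a linear combination of the $\delta^{S,d}$.

In a multiple of $\delta^{S,d}$, relation (6) lets us replace every $\eta_{aq}$ by the class attached to the chosen point of the maximal set containing $q$, if there is such a set. Relations (1), (2) and (3) then reduce the remaining factor to a combination of basic products.
\end{proof}

\section{Retracts and the proof of Theorem \ref{koszulthm}}
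The algebras in this section are finite-dimensional and graded both by degree and by weight. They are graded-commutative with respect to degree, and equal to $\Q$ in weight $0$. We need two known facts, whose short proofs we include. For the commutative version of the first, see \cite{ohh}; for the second, see \cite[Chapter 2, Section 5]{pp}.

\begin{lem}\label{koszullem}
Let $A$ be Koszul.
\begin{enumerate}
\item Suppose that $A=A'\oplus J$, where $A'$ is a homogeneous subalgebra and $J$ is a homogeneous ideal. Then $A'$ is Koszul, and $\Tor_i^A(A/J,\Q)$ has weight $i$ for all $i$.
\item Suppose that $A\to B$ is a homomorphism such that $\Tor_i^A(B,\Q)$ has weights at most $i+1$ for all $i$. Then $B$ is Koszul.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take minimal free resolutions $L$ of $A/J$ over $A$, and $L'$ of $\Q$ over $A'$. By graded-commutativity, $L\otimes_{A'}L'$ is a minimal complex of free $A$-modules. It resolves $\Q$, because $L$ is quasi-isomorphic to $A'$ as a complex of $A'$-modules. Therefore
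\[
\Tor^A(\Q,\Q)\cong\Tor^A(A/J,\Q)\otimes\Tor^{A'}(\Q,\Q),
\]
which gives both assertions.

For (2), complete the natural map to a triangle $K\to B\otimes^{\mathbf L}_A\Q\to\Q$ of complexes of $B$-modules. The group $H_q(K)$ vanishes for $q<0$ and has weights at most $q+1$. There is an exact sequence
\[
\Tor_i^A(\Q,\Q)\to\Tor_i^B(\Q,\Q)\to\Tor_{i-1}^B(\Q,K).
\]
The last group is built from subquotients of $\Tor_r^B(\Q,\Q)\otimes H_q(K)$ with $r+q=i-1$. By induction on $i$, it has weights at most $i$. Hence so does $\Tor_i^B(\Q,\Q)$, whose weights are always at least $i$.
\end{proof}

For $k\geq1$ the weight grading exists because the relations of Theorem \ref{ringthm} are homogeneous. For $k=0$ its existence follows from the next lemma.

\begin{lem}\label{oddlem}
If $k=0$, any product of two classes of odd degree in $H^*(M_N)$ is zero.
\end{lem}
\begin{proof}
By Proposition \ref{pairprop} and induction, the ring is generated in degrees $1$ and $2$. The hypersurfaces $Z_I$ attached to halves are disjoint, so all products of two classes $\epsilon_I$ vanish. It therefore suffices to show that these classes span $H^1$.

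This is clear when $\ell=2$. For the induction step, Proposition \ref{pairprop} reduces us to showing that $\varphi^*\epsilon_I$ lies in their span, for each half $I$ of $N$. This class is supported on $\varphi^{-1}(Z_I)$. That set is the union of the hypersurfaces $Z_{I\cup\{p\}}$ and $Z_{I\cup\{\bar p\}}$ and the codimension-$2$ submanifold $Z_I\subset M_{N^+}$.

Restriction to the complement of this submanifold is injective on $H^1$. The two hypersurfaces remain connected there, since each loses only a complex divisor. By the Thom isomorphism, $\varphi^*\epsilon_I$ is a linear combination of $\epsilon_{I\cup\{p\}}$ and $\epsilon_{I\cup\{\bar p\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszulthm}]
We use induction on $\ell$ with $k$ fixed. For $k=0,1,2,3$, the smallest space $M_N$ is respectively a circle, a point, a circle and a point, and its cohomology is Koszul. For $k\geq4$ and $\ell=0$, the assertion is the theorem of \cite{kw}.

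Suppose that $A=H^*(M_N)$ is Koszul, and let $B=H^*(M_{N^+})$. For imaginary $I\subset N$, let $J_I$ be the kernel of restriction from $A$ to $H^*(Z_I)$. Let $A'_I\subseteq A$ be the image of $H^*(Z_I)$ under the retraction of Lemma \ref{retractlem}. Thus $A=A'_I\oplus J_I$.

We check that $\varphi^*$, the generators in Proposition \ref{pairprop}, and these decompositions respect weight. If $k=0$, this holds because weight is a function of degree.

If $k\geq1$, then the restriction to $M_N$ of any boundary divisor class is zero or some $\delta_J$, by Section 3. Forgetful maps pull boundary divisors back to sums of boundary divisors, and they preserve the classes $\omega$ and $\eta$. It follows that $\varphi^*$ preserves weight and that $e_I$ has weight $1$. The ideal $J_I$ is the annihilator of $e_I$, so it is homogeneous. The algebra $H^*(\Mb_{I\sqcup\{*\}}(\C))$ is generated by boundary divisors \cite{keel}. So $A'_I$ is generated by elements of weight $1$, and it is homogeneous too.

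By Proposition \ref{pairprop}, the $A$-module $B$ is the direct sum of $A$ and of modules isomorphic to $A$ or $A/J_I$ with generator in weight $1$. Lemma \ref{koszullem}(1) shows that $\Tor_i^A(B,\Q)$ has weights at most $i+1$. By Lemma \ref{koszullem}(2), $B$ is Koszul.
\end{proof}

We end by recovering the main result of \cite{dotsenko}.

\begin{cor}
For $n\geq3$, the algebra $H^*(\Mb_{0,n}(\C),\Q)$ is Koszul, with $H^{2j}$ in weight $j$.
\end{cor}
\begin{proof}
Take $k=1$ and $\ell=n-1$, and let $I$ be a maximal imaginary set. Then $M_{N/I}$ is a point, so $Z_I\cong\Mb_{0,n}(\C)$. Its cohomology is the subalgebra $A'_I$ of the previous proof, which is Koszul by Theorem \ref{koszulthm} and Lemma \ref{koszullem}(1).
\end{proof}

\end{document}
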